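\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0pt,itemsep=-1ex,partopsep=1ex,parsep=1ex}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theo]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nib}[1]{\noindent {\bf #1}}

\title{On the number of entries that lie in no transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latin squares that have a transversal, but in which a positive proportion
of the entries lie in no transversal, were known only for orders divisible
by $2$ or $3$. We show that they also exist for orders coprime to $6$:
if $n$ is odd and has a divisor $q \ge 5$, then the proportion can be
at least $1/q^2$. In particular, for almost all $n$ the number of such
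entries can be $n^{2-o(1)}$.
\end{abstract}

\section{Introduction}

A Latin square of order $n$ can be viewed as a set of $n^2$ triples
(row, column, symbol), called entries, in which any two coordinates
determine the third. A transversal is a set of $n$ entries, no two of which
agree in any coordinate. Euler observed that the addition table of $\Z_n$
has no transversal when $n$ is even, whereas Ryser \cite{R} conjectured that
every Latin square of odd order has one. Montgomery \cite{M} proved that
for large $n$ one can always find $n-1$ entries of the required kind, but
this does not settle Ryser's conjecture.

One way to test the conjecture is to ask how much of a square can be
useless for building transversals. An entry is \emph{transversal-free}
if no transversal contains it. Evans \cite{E} and Wanless and Webb \cite{WW}
used such entries to construct squares with no orthogonal mate.
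Egan and Wanless \cite{EW} noted that there are squares of every order
$n \ge 4$ with at least seven transversal-free entries. They also showed
that for odd $m \ge 3$ some square of order $3m$ has a transversal and
contains an $(m-1) \times m$ subrectangle of transversal-free entries.
For even $n \ge 10$, Ghafari and Wanless \cite{GW} constructed squares with a
transversal and at least $19n^2/36+O(n)$ transversal-free entries.
These results leave open whether a quadratic number is possible for
orders coprime to $6$, where we know of no earlier lower bound
that even tends to infinity.

Our main result answers this question affirmatively. By a subsquare of
order $m$ we mean an $m \times m$ subarray, not necessarily contiguous,
that contains only $m$ symbols.

\begin{theo}\label{main}
Let $q \ge 5$ and $m \ge 3$ be odd. There is a Latin square of order $qm$
that has a transversal and contains a subsquare of order $m$
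all of whose entries are transversal-free.
\end{theo}

Write $\tau(n)$ for the maximum number of transversal-free entries in a
Latin square of order $n$ that has at least one transversal. The results
of \cite{EW,GW} give $\tau(n)=\Omega(n^2)$ on a set of integers of
density $2/3$. We can make this density arbitrarily close to $1$.

\begin{cor}\label{dense}
If $n$ is odd and composite, with least prime factor $p$, then
$\tau(n) \ge \frac{n}{p}\big(\frac{n}{p}-1\big)$.
Consequently, for any $\varepsilon>0$ there is $c>0$ such that the set
of $n$ with $\tau(n) \ge cn^2$ has lower density at least $1-\varepsilon$.
\end{cor}

We do not obtain a quadratic bound for all $n$: our constant depends on the
least prime factor, and Theorem \ref{main} gives nothing for prime orders.
There we can prove only the following bound, which together with \cite{GW}
shows that $\tau(n) \to \infty$.

\begin{theo}\label{log}
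For every odd $n \ge 5$ we have $\tau(n) \ge 2\lfloor \log_4 n \rfloor$.
\end{theo}

\section{Proof}

In this section we prove Theorem \ref{main} and Corollary \ref{dense},
using a lemma whose proof is deferred to Section \ref{sec:small}.
The construction combines two congruences. The first forces any transversal
that meets a certain subsquare to use all of its rows, columns and symbols
inside that subsquare. The second shows that this is impossible.

Both congruences come from the following observation of \cite{E,WW}.
Suppose that the rows, columns and symbols of a Latin square are indexed by
an abelian group $G$, and let $\Delta(r,c,s)=s-r-c$.

\begin{lemma}\label{delta}
If $|G|$ is odd then $\sum_{e \in T} \Delta(e)=0$ for every transversal $T$.
\end{lemma}

Indeed, the sum equals $-\sum_{g \in G} g$, which is zero as the
non-zero elements of $G$ split into pairs $\{g,-g\}$.

We will use a perturbation of the addition table of $\Z_q$, of the kind
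introduced in \cite{WW}. Note that in part (iv) below the entries from
rows $0$ and $2$ may share a column or a symbol with each other.
This is essential in our application.

\begin{lemma}\label{small}
For every odd $q \ge 5$ there is a function $\delta:\Z_q \times \Z_q \to \Z$
such that $K(i,j)=i+j+\delta(i,j)$ defines a Latin square $K$ on $\Z_q$
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\delta(i,j)=0$ whenever $i \notin \{0,1,2\}$.
\item $\delta(i,-1-2i)=0$ for all $i \in \Z_q$.
\item For any $j_0,j_1,j_2 \in \Z_q$ the integer
$\sigma=\delta(0,j_0)+\delta(1,j_1)+\delta(2,j_2)$ satisfies $|\sigma| \le 3$.
\item $K$ contains the entries $(1,0,0)$ and $(1,-1,1)$.
If the entry in cell $(1,j_1)$ is one of these two, and it shares neither
its column nor its symbol with the entries in cells $(0,j_0)$ and $(2,j_2)$,
then $\sigma$ is odd.
\end{enumerate}
\end{lemma}

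Let $K_0$ be the square $K$ from Lemma \ref{small}, and for each non-zero
$x \in \Z_m$ let $K_x$ be the addition table of $\Z_q$.
For $j,s \in \Z_q$ let $\chi(j,s)=1$ if $j=s=0$, and $\chi(j,s)=0$ otherwise.
We define an array $L$ indexed by $G=\Z_q \times \Z_m$ by
\[
L\big((i,x),(j,y)\big)=\big(s,\ x+y+\chi(j,s)\big),
\quad \text{where } s=K_x(i,j).
\]

\begin{claim}
$L$ is a Latin square and has a transversal.
\end{claim}

Fix a symbol $(s,z)$. To locate it in row $(i,x)$ we must solve
$K_x(i,j)=s$, which determines $j$, and then $y=z-x-\chi(j,s)$ is determined.
To locate it in column $(j,y)$ we must take $x=z-y-\chi(j,s)$,
and then $K_x(i,j)=s$ determines $i$. Thus $L$ is Latin.

By Lemma \ref{small}(ii), every $K_x$ contains the entries $(i,-1-2i,-1-i)$
for $i \in \Z_q$. None of these has both column and symbol equal to $0$.
Therefore $L$ contains the entries
\[
\big((i,x),\ (-1-2i,x),\ (-1-i,2x)\big), \qquad (i,x) \in G.
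\]
As $q$ and $m$ are odd, they form a transversal, which proves the claim.

\medskip

Call an entry of $L$ \emph{shifted} if it has $\chi(j,s)=1$, that is,
if its column and its symbol both belong to $C:=\{0\} \times \Z_m$.
In column $0$ of $K_x$, the symbol $0$ appears in row $1$ if $x=0$,
and in row $0$ otherwise. Hence the shifted entries are exactly those
in the cells $R \times C$, where
\[
R=\{(1,0)\} \cup \{(0,x): x \in \Z_m \setminus \{0\}\}.
\]
As $|R|=|C|=m$ and all their symbols lie in $C$, the shifted entries
form a subsquare of order $m$. We will show that no transversal meets it.
For an entry $e$ in row $(i,x)$ and column $(j,y)$, with symbol $(s,z)$,
we have
\begin{equation}\label{eq:delta}
\Delta(e)=
\begin{cases}
\big(\delta(i,j),\ \chi(j,s)\big) & \text{if } x=0,\\
\big(0,\ \chi(j,s)\big) & \text{if } x \ne 0.
\end{cases}
\end{equation}

\begin{claim}\label{allornothing}
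Every transversal $T$ of $L$ contains either $0$ or $m$ shifted entries.
\end{claim}

By \eqref{eq:delta} and the second coordinate of Lemma \ref{delta},
the number of shifted entries in $T$ is divisible by $m$.
It is also at most $m$, as these entries lie in distinct columns of $C$.
The claim follows.

\medskip

Now suppose for a contradiction that a transversal $T$ contains a shifted
entry. By Claim \ref{allornothing} it contains $m$ of them, and these use
every row in $R$, every column in $C$ and every symbol in $C$.
For $i \in \{0,1,2\}$ let $(j_i,y_i)$ be the column that $T$ uses in
row $(i,0)$, so that the corresponding symbol has first coordinate $K(i,j_i)$.

Since $(1,0) \in R$, the entry of $T$ in row $(1,0)$ is shifted, so $j_1=0$
and $K(1,j_1)=0$. The rows $(0,0)$ and $(2,0)$ are not in $R$, so their
entries in $T$ use neither a column nor a symbol in $C$.
In other words, $j_i \ne 0$ and $K(i,j_i) \ne 0$ for $i \in \{0,2\}$.
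By Lemma \ref{small}(iii) and (iv), the integer
\[
\sigma=\delta(0,j_0)+\delta(1,j_1)+\delta(2,j_2)
\]
is odd and has absolute value at most $3$. On the other hand,
by \eqref{eq:delta} and Lemma \ref{small}(i), the first coordinate of
$\sum_{e \in T} \Delta(e)$ is $\sigma$ modulo $q$. Lemma \ref{delta} then gives
$q \mid \sigma$, which is impossible as $q \ge 5$.
This proves Theorem \ref{main}.

\medskip

To deduce Corollary \ref{dense}, let $n$ be odd and composite with least
prime factor $p$. If $p \ge 5$ then Theorem \ref{main} with $q=p$ and $m=n/p$
gives $\tau(n) \ge (n/p)^2$. If $p=3$ then the required bound is the result
of Egan and Wanless quoted in the introduction.
For the second statement, choose $z$ with
$\prod_{p \le z}(1-1/p)<\varepsilon$, where the product is over primes;
this is possible as $\sum_p 1/p$ diverges.
The integers with a prime factor at most $z$ have density greater than
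$1-\varepsilon$. All sufficiently large such integers satisfy
$\tau(n) \ge n^2/(2z^2)$, by the first statement if $n$ is odd, and by
the result of Ghafari and Wanless if $n$ is even.

\section{A perturbed cyclic square}\label{sec:small}

Here we prove Lemma \ref{small}. We represent $\Z_q$ by $\{0,1,\dots,q-1\}$,
and the parity of a column refers to this representative. Let
\[
\begin{array}{lll}
\delta(0,0)=1, & \quad & \delta(0,j)=2 \ \text{ for odd } j,\\
\delta(1,0)=-1, & & \delta(1,q-1)=1,\\
\delta(2,q-1)=-1, & & \delta(2,j)=-2 \ \text{ for odd } j,
\end{array}
\]
and let $\delta$ be zero elsewhere. Thus $K$ is obtained from the addition
table by exchanging the symbols in rows $0$ and $2$ in each odd column,
those in rows $0$ and $1$ in column $0$, and those in rows $1$ and $2$ in
column $q-1$. Figure \ref{fig:K} shows the case $q=5$.

\begin{figure}[h]
\[
\begin{array}{|ccccc|}
\hline
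\mathbf{1}&3&2&0&4\\
\mathbf{0}&2&3&4&\mathbf{1}\\
2&1&4&3&\mathbf{0}\\
3&4&0&1&2\\
4&0&1&2&3\\
\hline
\end{array}
\]
\caption{The square $K$ for $q=5$; entries with odd $\delta$ are in bold}
\label{fig:K}
\end{figure}

Every column of $K$ is a permutation by construction, so it remains to check
the first three rows. In row $0$, column $0$ contains $1$, the odd columns
contain $3,5,\dots,q-2,0$, and the remaining columns contain $2,4,\dots,q-1$.
Row $1$ is its original row with the symbols $0$ and $1$ exchanged.
In row $2$, column $q-1$ contains $0$, the odd columns contain
$1,3,\dots,q-2$, and the remaining columns contain $2,4,\dots,q-1$.
Hence $K$ is Latin.

Property (i) is immediate. For (ii) we need only consider the cells
$(0,q-1)$, $(1,q-3)$ and $(2,q-5)$. Their columns are even, and as $q \ge 5$
none of them is among the four cells where $\delta$ is odd, so $\delta$
vanishes on all three. Property (iii) holds as the values of $\delta$ in rows
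$0$, $1$ and $2$ lie in $[0,2]$, $[-1,1]$ and $[-2,0]$ respectively.

For (iv), note that the entries with odd $\delta$ are
\[
(0,0,1), \quad (1,0,0), \quad (1,q-1,1), \quad (2,q-1,0).
\]
The entry $(1,0,0)$ shares its column with $(0,0,1)$ and its symbol with
$(2,q-1,0)$. The entry $(1,q-1,1)$ shares its symbol with $(0,0,1)$ and its
column with $(2,q-1,0)$. So under the hypothesis of (iv), the term
$\delta(1,j_1)$ is odd while $\delta(0,j_0)$ and $\delta(2,j_2)$ are even.
This completes the proof of Lemma \ref{small}.

\section{Arbitrary odd orders}

It remains to prove Theorem \ref{log}. We do so by inserting copies of the
perturbation from Lemma \ref{small} at different scales. Let $K$ be given by
that lemma with $q=n$, and let $k=\lfloor \log_4 n \rfloor$.
For $0 \le t<k$ define a map on triples of elements of $\Z_n$ by
\[
\phi_t(i,j,s)=\big(4^t(i+1),\ 4^t(j-1),\ 4^t s\big).
\]
As $n$ is odd, $\phi_t$ is a bijection in each coordinate. It satisfies
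$\Delta(\phi_t(e))=4^t\Delta(e)$, so it preserves the addition table of $\Z_n$.
It sends rows $0,1,2$ to rows $4^t$, $2 \cdot 4^t$ and $3 \cdot 4^t$,
and these $3k$ rows are distinct as $3 \cdot 4^{k-1}<n$.

Form an array $L'$ from the addition table by replacing, for each $t$,
these three rows by the images under $\phi_t$ of the first three rows of $K$.
Each new row is a permutation, and each replacement permutes three symbols
within every column, so $L'$ is a Latin square. Furthermore,
\[
\phi_t(i,-1-2i,-1-i)=(r,-2r,-r), \quad \text{where } r=4^t(i+1),
\]
so by Lemma \ref{small}(ii) the set $\{(r,-2r,-r): r \in \Z_n\}$ is a
transversal of $L'$.

Now let $T$ be any transversal of $L'$. For each $t$, pull back by $\phi_t$
the entries of $T$ in rows $4^t$, $2 \cdot 4^t$ and $3 \cdot 4^t$.
This gives entries of $K$ in rows $0,1,2$ with distinct columns and distinct
symbols. Let $\sigma_t$ be the sum of their values of $\delta$.

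\begin{claim}
$\sigma_t=0$ for all $t$.
\end{claim}

By Lemma \ref{delta}, $n$ divides $\sum_t 4^t\sigma_t$.
By Lemma \ref{small}(iii) this integer has absolute value at most $4^k-1<n$,
so it is zero. If some $\sigma_t$ were non-zero, then the one with least index
would be divisible by $4$, contradicting $|\sigma_t| \le 3$.
This proves the claim.

\medskip

If $T$ contained $\phi_t(1,0,0)$ or $\phi_t(1,-1,1)$, then $\sigma_t$ would be
odd by Lemma \ref{small}(iv). These $2k$ entries are therefore
transversal-free, which proves Theorem \ref{log}.

\medskip

\nib{Postscript.}
Shifting one block in a product of cyclic squares is not a new device.
Luria \cite{L} used it with a $3 \times 3$ array of blocks to obtain squares
of odd order with few transversals. Earlier, Dai, Divoux and Kelly \cite{DDK}
had deduced a bound of that kind from the squares of \cite{EW}.
The shift alone gives only the dichotomy in Claim \ref{allornothing},
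and in a shifted product of cyclic squares of odd orders both alternatives
occur. The additional step here is to exclude the second alternative
by changing three rows.

\end{document}
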